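# Chase-and-Run and Chirality in Closed Domains: Wall Instabilities in Nonlocal Models of Pattern Formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cells and animals that chase and flee one another often do so at an angle, and often in a confined space. In nonlocal advection-diffusion models without boundaries, such chirality affects linear stability only through the cosines of the interaction angles, and chase-and-run typically hinders pattern formation. We show that an impermeable wall changes both conclusions. We derive a second dispersion relation, involving the sines of the angles, and prove that the two relations together determine the unstable spectrum on large domains of any smooth shape, under a non-degeneracy condition. For a class of kernels that includes the exponential, we then obtain a sharp criterion on every smooth bounded domain. If neither species can aggregate on its own, the homogeneous state is stable at all chase-and-run strengths if and only if the chasing and running angles sum to zero. For any other sum, strong chase-and-run drives an oscillatory instability, even with no self-interactions. The angles measured in zebrafish pigment cells fall in this second class.

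## 1 Introduction

Collective movement usually takes place within a boundary, such as the edge of a tissue, the rim of a culture dish or the shore of a lake. One common form of such movement is chase-and-run, in which one population pursues a second that retreats from it. It occurs during neural crest migration (Theveneau et al. 2013) and between the pigment cells of zebrafish. In the latter case it is also chiral: chasers and runners move at roughly $-20^\circ$ and $70^\circ$ to the line joining them (Yamanaka and Kondo 2014).

Nonlocal advection-diffusion models connect these individual rules to population-level patterns. Painter et al. (2024) used them to show that whole aggregates can pursue one another. Building on Woolley (2017), Jewell et al. (2025) added chirality and found that, on an infinite or periodic domain, each angle enters the dispersion relation only through its cosine. We call this the *cosine law*. For kernels with positive Fourier transform, it implies that chase-and-run opposes pattern formation, and that chirality can weaken this opposition but never reverse it. More recently, Gess and Nikolaev (2026) analysed Hopf bifurcations in a non-chiral model on a circle. There too, stronger chase-and-run can only widen the range of stability.

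Jewell et al. (2025) observed that no-flux boundaries might disrupt chiral stripes, but left the analysis of such boundaries open. Other fields suggest that they matter. Odd diffusion acts on densities through boundary conditions (Hargus et al. 2021), and chiral edge waves occur in electron fluids (Fetter 1985) and odd solids (Lee and Markovich 2026). Chirality can destabilise the interface of a droplet (Blom and Thiele 2026). The closest analogue is rotating convection, where wall modes can appear before the interior becomes unstable (Goldstein et al. 1993). We know of no corresponding stability theory for chiral chase-and-run. What replaces the cosine law in a closed domain, and which pairs of angles can produce an instability?

Section 2 formulates the model. Section 3 derives the wall dispersion relation and the resulting spectrum on large domains, and Section 4 interprets it geometrically. In Section 5 we obtain the sharp criterion on domains of any size. Section 6 gives explicit thresholds and nonlinear consequences, and Section 7 discusses the findings. The longer proofs are in the appendices.

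## 2 Model formulation

### 2.1 Two species with chirality

Let $c$ and $\rho$ be the densities of chasers and runners in a bounded connected domain $\mathcal D\subset\mathbb R^2$, whose boundary is smooth and has total length $\ell$. For $u,v\in\{c,\rho\}$, we write the models of Jewell et al. (2025) as

$$
\partial_tu=-\nabla\cdot\mathbf J_u,\qquad 
\mathbf J_u=-D_u\nabla u+u\,\phi_u(c,\rho)\sum_v\mu_{uv}\mathbf R(\alpha_{uv})\nabla K_{uv}\,g_{uv}(v), \tag{1}
$$

and impose $\mathbf J_u\cdot\mathbf n=0$ on the wall. Here $D_c=1$, $D_\rho=D>0$, and we set $\mathbf D=\operatorname{diag}(1,D)$. The smooth functions $\phi_u$ and $g_{uv}$ describe volume-filling and the response to density. The strength $\mu_{uv}$ is positive for attraction, and $\mathbf R(\alpha)$ is the anticlockwise rotation through $\alpha\in(-90^\circ,90^\circ]$.

On the plane, $K_{uv}$ is convolution with a radial kernel, whose Fourier transform $\hat K_{uv}(k)$ we normalise by $\hat K_{uv}(0)=1$. This is gradient sensing. Direct sensing with kernel $\Omega$ and range $\xi$ is the case of a convolution kernel proportional to $\int_s^\infty\Omega(s'/\xi)\,ds'$.

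We assume that each $\hat K$ is real and $C^1$, tends to zero as $k\to\infty$, and has $k\hat K'(k)$ bounded. In both sensing frameworks, the exponential kernel gives

$$
\hat K(k)=(1+\xi^2k^2)^{-3/2}. \tag{2}
$$

The tophat gives $2J_1(x)/x$ for gradient sensing and $6x^{-3}\int_0^xyJ_1(y)\,dy$ for direct sensing, where $x=\xi k$. All of these satisfy our assumptions.

### 2.2 Sensing near a wall

We must also specify what an individual senses close to the wall. Our main choice is the *reflecting rule*

$$
K_{uv}=\hat K_{uv}(\mathsf k),\qquad \mathsf k=\sqrt{-\Delta},
$$

where $\Delta$ is the Neumann Laplacian. At a straight wall this is the method of images. In any domain, (2) gives a positive average of Neumann heat kernels, so it describes a diffusing signal that is reflected at the wall.

This rule keeps homogeneous states steady. Without chirality it also reproduces the usual dispersion relation exactly, so any departure from the cosine law is due to chirality. Section 5.3 considers other rules.

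## 3 Linear analysis of pattern formation

### 3.1 The perpendicular component of advection acts at the wall

We perturb a homogeneous state $(C,P)$ by writing $u=U+\tilde u$, where $U,V\in\{C,P\}$ correspond to $u,v$. The masses are fixed, so $\tilde u$ has zero mean. Set $\chi_{uv}=U\phi_u(C,P)g_{uv}'(V)\mu_{uv}$. The linearised equations, including the no-flux condition, are

$$
\frac{d}{dt}\int_{\mathcal D}\tilde u\,\bar\psi=-D_u\int_{\mathcal D}\nabla\tilde u\cdot\nabla\bar\psi+\sum_v\chi_{uv}\int_{\mathcal D}\mathbf R(\alpha_{uv})\nabla K_{uv}\tilde v\cdot\nabla\bar\psi \tag{3}
$$

for all $\psi\in H^1(\mathcal D)$.

Now $\mathbf R(\alpha)\nabla=\cos\alpha\,\nabla+\sin\alpha\,\nabla^\perp$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Let $s$ be arclength along the wall, with the domain on the right. Green's formula gives

$$
\int_{\mathcal D}\nabla^\perp f\cdot\nabla\bar\psi=\oint\bar\psi\,\partial_sf\,ds=\sum_q iq\,f_q\bar\psi_q . \tag{4}
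$$

Here $f_q$ are the coefficients of $f$ in the normalised Fourier modes $e^{iqs}$, and the sum runs over the modes of every boundary component.

We work with complex mean-zero $L^2$ functions. On these, $\mathsf k$ has eigenvalues $0<k_1\le k_2\le\cdots$, and $\|\mathsf kf\|=\|\nabla f\|$. Define

$$
\gamma(\mathsf kf)=\big(|q|^{1/2}f_q\big)_{q\ne0},\qquad H=\operatorname{diag}(i\operatorname{sgn}q),\qquad S=\gamma^*H\gamma .
$$

The map $\gamma$ is bounded into square-summable sequences by the trace theorem. Expression (4) equals $\langle S\mathsf kf,\mathsf k\psi\rangle$, so $S$ is skew-adjoint and $\|S\|\le1$.

In the variable $w=\mathsf k^{-1}(\tilde c,\tilde\rho)$, Equation (3) becomes $\partial_tw=\mathcal Lw$, with

$$
\mathcal L=F(\mathsf k)+S\,G(\mathsf k), \tag{5}
$$

$$
F_{uv}(k)=-D_uk^2\delta_{uv}+\chi_{uv}\cos(\alpha_{uv})\,k^2\hat K_{uv}(k),\qquad 
G_{uv}(k)=\chi_{uv}\sin(\alpha_{uv})\,k^2\hat K_{uv}(k).
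$$

Since $\hat K_{uv}\to0$, the operator $\mathcal L$ is a relatively compact perturbation of $-\mathbf D\mathsf k^2$. It therefore has discrete spectrum and generates an analytic semigroup. We call the state *stable* if every eigenvalue has negative real part, and *unstable* if some eigenvalue has positive real part.

The eigenvalues $\lambda_\pm(k)$ of $F(k)$ form the dispersion relation of Jewell et al. (2025). On a torus $S=0$, and their cosine law follows. **In a closed domain, the perpendicular component survives linearisation and acts through the wall term $SG$.**

### 3.2 Wall dispersion relation

Consider the enlarged domain $L\mathcal D$, with all model parameters fixed. Scaling back to $\mathcal D$ leaves $S$ unchanged and replaces $\mathsf k$ by $\varepsilon\mathsf k$, where $\varepsilon=1/L$.

Let $\Sigma_{\rm bulk}=\{\lambda_\pm(k):k\ge0\}$. For $\lambda$ outside this closed set, define

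$$
\Gamma(\lambda,k)=G(k)\,(\lambda-F(k))^{-1}.
$$

Then $\lambda-\mathcal L=(I-S\Gamma)(\lambda-F)$. An operator $I-AB$ is invertible exactly when $I-BA$ is, so $\lambda$ is an eigenvalue exactly when

$$
I-H\gamma\,\Gamma(\lambda,\varepsilon\mathsf k)\,\gamma^* \tag{6}
$$

is singular. This reduction, of Birman–Schwinger type, leaves a problem on the wall alone.

In Appendix A we prove that, for every continuous $f$ on $[0,\infty]$ with $f(0)=0$,

$$
\big\|\gamma f(\varepsilon\mathsf k)\gamma^*-\operatorname{diag}\langle f\rangle(\varepsilon q)\big\|\to0\quad\text{as }\varepsilon\to0,
\qquad \langle f\rangle(q):=\frac2\pi\int_0^{\pi/2}f(|q|\sec\theta)\,d\theta. \tag{7}
$$

The matrix $\Gamma$ vanishes at $k=0$ and $k=\infty$, so (7) diagonalises (6) in the limit. This gives the *wall dispersion relation*

$$
E(\lambda,q):=\det\left[I-i\operatorname{sgn}(q)\,\frac2\pi\int_0^{\pi/2}\Gamma(\lambda,|q|\sec\theta)\,d\theta\right]=0 . \tag{8}
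$$

Let $\Sigma_{\rm wall}$ be the set of its roots $\lambda$, over all real $q\neq0$. We call an open set $\mathcal O\subset\mathbb C$ *non-degenerate* if no $E(\cdot,q)$ vanishes identically on a component of $\mathcal O\setminus\Sigma_{\rm bulk}$.

The operator (6) is not normal, so it still has to be shown that roots of (8) give true eigenvalues. We do this in Appendix B, obtaining the following.

> **Result 1.** Let $\mathcal O$ be non-degenerate, and let $\lambda_j$ be the eigenvalues on $L\mathcal D$. Count eigenvalues and roots with multiplicity. As $L\to\infty$:
>
> (a) Every compact subset of $\mathcal O$ that avoids $\Sigma_{\rm bulk}\cup\Sigma_{\rm wall}$ is eventually free of eigenvalues.
>
> (b) For continuous $\varphi$ with compact support in $\mathcal O$,
> $$L^{-2}\sum_j\varphi(\lambda_j)\to\frac{|\mathcal D|}{2\pi}\int_0^\infty\big[\varphi(\lambda_+(k))+\varphi(\lambda_-(k))\big]\,k\,dk .$$
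>
> (c) If the support also avoids $\Sigma_{\rm bulk}$, then
> $$L^{-1}\sum_j\varphi(\lambda_j)\to\frac{\ell}{2\pi}\int_{\mathbb R}\ \sum_{\lambda:\,E(\lambda,q)=0}\varphi(\lambda)\,dq .$$
>
> In particular, the limiting spectrum in $\mathcal O$ is exactly $(\Sigma_{\rm bulk}\cup\Sigma_{\rm wall})\cap\mathcal O$.

Non-degeneracy is automatic in the cases of most interest. Because $\hat K_{uv}\to0$, we have $\sup_k\|\Gamma(\lambda,k)\|\to0$ as $|\lambda|\to\infty$ with $\operatorname{Re}\lambda\ge0$. Hence $E\to1$ there, and all unstable eigenvalues lie in a disc that is independent of $L$.

Suppose that the bulk is stable, or that its unstable growth rates are all real. Removing $\Sigma_{\rm bulk}$ then leaves the right half-plane connected, so this half-plane is non-degenerate. Result 1 gives

$$
\max\Big(0,\ \max_j\operatorname{Re}\lambda_j\Big)\longrightarrow\sup\{\operatorname{Re}\lambda:\lambda\in\Sigma_{\rm bulk}\cup\Sigma_{\rm wall}\}.
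$$

The cosine law thus describes a family of modes whose number is proportional to the area. It omits a second family, whose number is proportional to the perimeter and which can decide stability.

## 4 Geometric interpretation of the wall term

This section offers intuition and is not used in the proofs. In a plane wave, perpendicular advection carries individuals along the crests and leaves the density unchanged. Where a crest meets a wall, this flow is interrupted, and individuals accumulate or are depleted at a rate set by the tangential derivative in (4). The average in (8) collects the reflected waves $\cos(|q|x\tan\theta)\,e^{iqy}$ that this disturbance excites.

Near a straight wall $x=0$, consider the decaying profile $f=e^{-|q|x+iqy}$. Differentiation gives

$$
\mathbf R(\alpha)\nabla f=e^{i\alpha\operatorname{sgn}q}\,\nabla f .
$$

A rotation in space therefore acts on this profile as a shift in phase. The feedback from chasers to runners and back again acquires the phase $\alpha_{c\rho}+\alpha_{\rho c}$. Without it, the feedback resembles the restoring force of an oscillator. With it, waves travelling in one direction are damped and those travelling in the other are amplified. This suggests that the *sum* of the angles controls stability.

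## 5 Pattern formation by chase-and-run alone

We now fix the domain, which may have any size, and take $\chi_{c\rho}>0>\chi_{\rho c}$. Define

$$
\chi=\sqrt{-\chi_{c\rho}\chi_{\rho c}},\qquad \sigma=\alpha_{c\rho}+\alpha_{\rho c}.
$$

Rescaling $\tilde c$ by a constant, we may assume that $\chi_{c\rho}=-\chi_{\rho c}=\chi$. We vary $\chi$ with the self-interactions held fixed, and use the following hypotheses.

- **(H1)** The transforms $\hat K_{c\rho}$ and $\hat K_{\rho c}$ are positive.
- **(H2)** Neither species aggregates alone: $F_{cc}(k_j)<0$ and $F_{\rho\rho}(k_j)<0$ for all $j$.
- **(H3)** Either $\alpha_{cc}=0$ or $K_{cc}=K_{\rho c}$. Likewise, either $\alpha_{\rho\rho}=0$ or $K_{\rho\rho}=K_{c\rho}$.
- **(H4)** We have $|\alpha_{c\rho}|,|\alpha_{\rho c}|<90^\circ$. For some $b>0$, both $k^{2+b}\hat K_{c\rho}$ and $k^{2+b}\hat K_{\rho c}$ have finite positive limits as $k\to\infty$.

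Exponential kernels of any two ranges satisfy the kernel conditions in (H1) and (H4), with $b=1$. Under (H1) and (H2), each $F(k_j)$ has negative trace and positive determinant. The cosine law would therefore predict stability at every strength and angle.

### 5.1 Opposite angles never destabilise

Assume (H1)–(H3), and set

$$
d_c=\inf_j\frac{-F_{cc}(k_j)}{k_j^2\hat K_{\rho c}(k_j)},\qquad 
d_\rho=\inf_j\frac{-F_{\rho\rho}(k_j)}{k_j^2\hat K_{c\rho}(k_j)}.
$$

Both are positive, since the ratios are positive and tend to infinity.

Take an eigenfunction with eigenvalue $\lambda$. In (3), choose $\psi=K_{\rho c}\tilde c$ for the chasers and $\psi=K_{c\rho}\tilde\rho$ for the runners, then add and take real parts. By (H3) and the skew-adjointness of $S$, the perpendicular self-interactions contribute nothing. Writing $\mathbf a=\nabla K_{\rho c}\tilde c$ and $\mathbf b=\nabla K_{c\rho}\tilde\rho$, we obtain

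$$
\begin{aligned}
\operatorname{Re}\lambda\,\big(\langle\tilde c,K_{\rho c}\tilde c\rangle+\langle\tilde\rho,K_{c\rho}\tilde\rho\rangle\big)\le{}&-d_c\|\mathbf a\|^2-d_\rho\|\mathbf b\|^2\\
&+\chi\operatorname{Re}\int_{\mathcal D}\big[\mathbf R(\alpha_{c\rho})-\mathbf R(-\alpha_{\rho c})\big]\mathbf b\cdot\bar{\mathbf a}.
\end{aligned}
$$

The factor multiplying $\operatorname{Re}\lambda$ is positive, and the matrix in square brackets has norm $2|\sin(\sigma/2)|$. The state is therefore stable whenever

$$
\chi^2\sin^2(\sigma/2)<d_cd_\rho . \tag{9}
$$

When $\sigma=0$ the cross-terms cancel, much as they do in the non-chiral entropy estimate of Gess and Nikolaev (2026), and (9) holds for all $\chi$.

### 5.2 All other angles destabilise at high strength

Now assume (H1), (H4) and $\sigma\neq0$. Write $\mathcal L=\chi\mathcal A+\mathcal B-\mathbf D\mathsf k^2$, where $\mathcal B$ contains the self-interactions and

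$$
\mathcal A=(I+ST)\Lambda(\mathsf k),\qquad T=\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&\omega_1\\-\omega_2&0\end{pmatrix}.
$$

Here $t_1=\tan\alpha_{c\rho}$, $t_2=\tan\alpha_{\rho c}$, $\omega_1=\cos(\alpha_{c\rho})k^2\hat K_{c\rho}$ and $\omega_2=\cos(\alpha_{\rho c})k^2\hat K_{\rho c}$. The operator $\mathcal A$ is compact, and $t_1+t_2\ne0$.

**Step 1: it suffices to study $\mathcal A$.** Let $z_0$ be an eigenvalue of $\mathcal A$ with $\operatorname{Re}z_0>0$. For $\operatorname{Re}z>0$, the number $\chi z$ is an eigenvalue of $\mathcal L$ exactly when

$$
I-(\mathcal A+\mathcal B/\chi)(z+\mathbf D\mathsf k^2/\chi)^{-1} \tag{10}
$$

is singular. As $\chi\to\infty$, the term involving $\mathcal B$ tends to zero in norm because $\hat K_{uu}\to0$. The last factor and its adjoint converge strongly to $1/z$ and $1/\bar z$. As $\mathcal A$ is compact, (10) converges in norm to $I-\mathcal A/z$, locally uniformly in $z$.

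The inverse of (10) is thus bounded, for large $\chi$, on any sufficiently small circle around $z_0$. If (10) were invertible throughout the enclosed disc, the maximum principle would bound its inverse at $z_0$. This is impossible for large $\chi$, since the limit is singular there. Hence $\mathcal L$ has an eigenvalue $\chi(z_0+o(1))$.

**Step 2: short waves see a flat wall.** A constant diagonal similarity and a positive overall factor reduce $\mathcal A$ to the case $r_i(k):=k^b\omega_i(k)\to1$. We look for eigenvalues $\lambda=\varepsilon^bz$ with $\operatorname{Re}z>0$. As in Section 3.2, these occur when $I-H\gamma\Gamma\gamma^*$ is singular, where now

$$
\Gamma=T\Lambda(\lambda-\Lambda)^{-1}=T\,\Phi(z,r_1x,r_2x),\qquad x=(\varepsilon k)^{-b},
$$

$$
\Phi(z,x_1,x_2)=\frac1{z^2+x_1x_2}\begin{pmatrix}-x_1x_2&zx_1\\-zx_2&-x_1x_2\end{pmatrix}.
$$

For positive $r_i$, the matrix $\Phi(z,r_1x,r_2x)$ is jointly continuous up to $x=\infty$, where it equals $-I$. For large $j$ we have $r_i(k_j)\approx1$, and for each of the finitely many other $j$ we have $x\to\infty$. It follows that

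$$
\|\Gamma-\Gamma_0(z,\varepsilon\mathsf k)\|\to0,\qquad \Gamma_0(z,k):=T\,\Phi(z,k^{-b},k^{-b}).
$$

This limit and those below are locally uniform in $z$.

Since $\Gamma_0(z,0)=-T$, we apply (7) to $\Gamma_0+T$. Put $W=I+HT\gamma\gamma^*$ and $W_0=I+HT$. Both are invertible, because $ST$ and $HT$ are skew-adjoint. By Appendix A, $\gamma\gamma^*-I$ is compact, so $W_0W^{-1}=I+\mathcal C$ with $\mathcal C$ compact. Therefore

$$
W_0W^{-1}(I-H\gamma\Gamma\gamma^*)=W_0-(I+\mathcal C)H\operatorname{diag}\langle\Gamma_0+T\rangle(z,\varepsilon q)+o(1).
$$

The diagonal factor is bounded and its adjoint tends strongly to zero, so the term containing $\mathcal C$ tends to zero in norm. What remains is $\operatorname{diag}X(z,\varepsilon q)+o(1)$, where

$$
X(z,q)=I-i\operatorname{sgn}(q)\,\langle\Gamma_0\rangle(z,q).
$$

This matrix is smooth for $q\neq0$, since $X(z,q)=X(|q|^bz,\operatorname{sgn}q)$. It tends to $I\pm iT$ as $q\to0^\pm$, and to $I$ as $|q|\to\infty$ or $z\to+\infty$. The lemma in Appendix B therefore applies. Each root $z_*$ of $\det X(\cdot,q)$ in the right half-plane gives eigenvalues $\varepsilon^b(z_*+o(1))$ of $\mathcal A$, for all small $\varepsilon$.

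**Step 3: there is an unstable root.** Take $q=\operatorname{sgn}(t_1+t_2)$, write $z=i\nu$, and define

$$
h_\pm(\nu)=\frac2\pi\int_0^{\pi/2}\frac{\cos^b\theta}{\nu\mp\cos^b\theta}\,d\theta .
$$

By partial fractions, the average of $\Phi$ has both diagonal entries equal to $(h_+-h_-)/2$, and determinant $-h_+h_-$. With $\tau=|t_1+t_2|/2>0$, this gives

$$
\det X=\mathcal E(\nu):=1-i\tau(h_+-h_-)+t_1t_2\,h_+h_- . \tag{11}
$$

In Appendix C we prove that $\mathcal E$ always has a root that is neither real nor purely imaginary. As $\mathcal E$ is even, we may choose its sign so that $z_*=i\nu$ has positive real part.

By Step 2, $\mathcal A$ then has infinitely many non-real eigenvalues in the right half-plane. Applying Step 1 to any $n$ of them, and recalling Section 5.1, we reach our main conclusion.

> **Result 2.** Let $\mathcal D$ be any smooth bounded domain, and let $D>0$.
>
> (a) Under (H1)–(H3), the homogeneous state is stable whenever (9) holds.
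>
> (b) Under (H1) and (H4), suppose that $\sigma\ne0$. For every $n$ and all sufficiently large $\chi$, there are at least $n$ non-real eigenvalues with positive real part. The largest growth rate is at least a positive constant times $\chi$.
>
> Hence, under (H1)–(H4), **the homogeneous state is stable at every chase-and-run strength if and only if $\alpha_{c\rho}+\alpha_{\rho c}=0$.**

### 5.3 Other kernels and other wall rules

Could the instability be an artefact of the reflecting rule? On a disc we can exclude this. Suppose that there are no self-interactions, and that both cross-interactions use one real sensing operator $K$ that commutes with rotations. The derivation of (5) is unchanged, except that $k^2\hat K$ becomes the operator $\mathcal M=\mathsf kK\mathsf k$, with constants projected out.

For $m\ne0$, let $e_m$ be the normalisation of $\mathsf k(r^{|m|}e^{im\theta})$. Appendix D proves the following.

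> **Result 3.** On a disc of any radius, suppose that $\mathcal M$ is compact and self-adjoint, and that $\mathcal Me_m\ne0$ for some $m$. Then parallel chase-and-run is stable at every strength. If $|\alpha_{c\rho}|,|\alpha_{\rho c}|<90^\circ$ and $\sigma\ne0$, the homogeneous state is unstable for all sufficiently large $\chi$.

One example is the *cut-off rule*, in which the kernel is integrated over $\mathcal D$ only, against $g(v)-g(V)$. The wall then neither attracts nor repels a homogeneous population, in the spirit of the neutral boundaries of Hillen and Buttenschön (2020). We show in Appendix D that this rule meets the hypotheses for exponential, Gaussian and direct-sensing tophat kernels.

## 6 Insights on pattern formation

Result 2 needs no self-attraction. **In a closed domain, chirality can turn chase-and-run from an obstacle to pattern formation into its sole cause, and the resulting instability can be oscillatory.** It is enough for one species to be chiral, at any small angle, although (9) shows that the required strength grows at least like $1/|\sigma|$. The zebrafish angles have $\sigma\approx50^\circ$, and so lie in the destabilising class.

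The required strength can be modest. Return to the reflecting rule, with $D=1$, no self-interactions, any common kernel from Section 2.1 and a common angle $\alpha$. The bulk is stable, since $\operatorname{Re}\lambda_\pm=-k^2$.

Put $\lambda=q^2z$ and $a_\pm=1\mp i\chi\cos\alpha$. As $q\to0^+$, the eigenvalues of $\Gamma(\lambda,q\sec\theta)$ tend boundedly to $\pm i\chi\sin\alpha/(a_\pm+z\cos^2\theta)$. Integrating over $\theta$ gives, with principal square roots,

$$
E(q^2z,q)\to\prod_\pm\left(1\pm\frac{\chi\sin\alpha}{\sqrt{a_\pm}\sqrt{a_\pm+z}}\right),
$$

locally uniformly in $\operatorname{Re}z>0$. Let $a$ be whichever of $a_\pm$ belongs to the factor containing $-\chi|\sin\alpha|$. That factor vanishes at $z=\chi^2\sin^2\alpha/a-a$, which has positive real part exactly when

$$
-\chi^2\cos2\alpha>1. \tag{12}
$$

By Hurwitz's theorem and Result 1, condition (12) makes every sufficiently large domain of a given shape unstable. For scale, the cross-interactions in the gradient-sensing exponential example of Jewell et al. (2025) correspond to $\chi=2.5$. At this strength, (12) holds for all $\alpha\ge50^\circ$.

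At $\alpha=90^\circ$, the cosine law says that the interactions have no linear effect. For the exponential kernel, however, (9) gives stability on every domain when $\chi<1$, and (12) gives instability on large domains when $\chi>1$. Here the threshold is exactly $\chi=1$, so the constant in (9) cannot be improved.

Stability and instability also carry over to the nonlinear equations. Take $\phi_u=1-c-\rho$ and $g_{uv}(v)=v$, with each $k^2\hat K_{uv}$ bounded. If $w$ lies in the domain of $\mathsf k^{7/4}$, then $\tilde u\in H^{3/4}\subset L^8$ and $\nabla K_{uv}\tilde v\in H^1\subset L^4$. The quadratic and cubic fluxes therefore lie in $L^2$, and they add to (5) a bounded polynomial map from that domain into $L^2$.

For semilinear equations of this form, spectral stability implies local exponential stability, and spectrum in the right half-plane implies Lyapunov instability (Henry 1981, Theorems 5.1.1 and 5.1.3). The criterion in Result 2 thus holds for (1) itself.

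## 7 Discussion

The cosine law of Jewell et al. (2025) is exact without boundaries, and Result 1 shows that it still describes most modes in a large closed domain. It does not, however, decide stability there. The omitted wall modes can grow at rates that remain positive as the domain expands, so periodic boundaries can give the wrong answer even for very large systems.

For chase-and-run between species that do not aggregate alone, the deciding quantity is the sum of the two angles. The bulk theory cannot detect this, because it is unchanged when either angle is reversed. The pairs $(20^\circ,20^\circ)$ and $(-20^\circ,20^\circ)$ have identical bulk dispersion relations, yet only the first can destabilise a closed domain. Confined cultures of chiral cells would be a natural place to look for the predicted waves.

Our results have limits. We have assumed smooth walls, and Result 2 does not cover tophat kernels, whose transforms change sign. For rules other than reflection, we have treated only discs. Part (b) of Result 2 gives no numerical threshold, so we cannot say whether real pigment cells interact strongly enough. Finally, we have shown that small perturbations grow, but have not determined the patterns that they eventually form. Whether these remain attached to the wall or invade the interior is an open question.

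## Appendix A Flattening the wall

We first prove (7) for $f(k)=k^2/(k^2+m^2)$ with $m>0$. In this case $\langle f\rangle(q)=|q|/\sqrt{q^2+m^2}$. Put $M=m/\varepsilon$. For a square-summable sequence $a$, the Cauchy–Schwarz inequality gives

$$
\langle\gamma f(\varepsilon\mathsf k)\gamma^*a,a\rangle=\sup_{\psi}\frac{\big|\sum_{q\ne0}|q|^{1/2}\psi_q\bar a_q\big|^2}{\int_{\mathcal D}\big(|\nabla\psi|^2+M^2|\psi|^2\big)} . \tag{13}
$$

The supremum is initially over mean-zero $\psi$. It can be taken over all of $H^1$, because subtracting the mean preserves the numerator and does not increase the denominator.

We minimise the denominator for given boundary values. In a collar of width $d=M^{-1/2}$, use arclength and distance to the wall as coordinates. The integral over the collar is then $1+O(d)$ times its value for a flat strip.

Let $\kappa_q=\sqrt{q^2+M^2}$. Discarding the rest of the domain and minimising each Fourier mode gives the lower bound $(1-O(d))\sum\kappa_q\tanh(\kappa_qd)|\psi_q|^2$. Trial functions that vanish outside the collar give the upper bound $(1+O(d))\sum\kappa_q\coth(\kappa_qd)|\psi_q|^2$. Since $\kappa_qd\ge M^{1/2}\to\infty$, the minimum is $(1+o(1))\sum\kappa_q|\psi_q|^2$, uniformly in the boundary values.

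Thus (13) equals $(1+o(1))\sum|q|\kappa_q^{-1}|a_q|^2$, uniformly in $a$. Both operators in (7) are self-adjoint, so (7) follows for this $f$.

Both operators also depend linearly on $f$, with norms at most a constant times $\|f\|_\infty$. The functions satisfying (7) therefore form a closed subspace. Differentiating with respect to $m^2$ at $m=1$ shows that it contains $y(1-y)^n$ for all $n\ge0$, where $y=k^2/(1+k^2)$. Weierstrass' theorem now gives (7) for every continuous $f$ on $[0,\infty]$ with $f(0)=0$. The convergence is uniform over compact families of $f$, and extends entrywise to matrices.

Finally, with $f=k^2/(1+k^2)$,

$$
\gamma\gamma^*-I=\big[\gamma f(\varepsilon\mathsf k)\gamma^*-\operatorname{diag}\langle f\rangle(\varepsilon q)\big]+\gamma(1-f)(\varepsilon\mathsf k)\gamma^*-\operatorname{diag}\big(1-\langle f\rangle(\varepsilon q)\big).
$$

The last two terms are compact and the first tends to zero in norm. Hence $\gamma\gamma^*-I$ is compact.

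## Appendix B Counting eigenvalues

We use the logarithmic potential method, familiar from non-self-adjoint Toeplitz matrices (see Widom 1994). It relies on two standard facts.

First, consider subharmonic functions on a connected open set that are locally uniformly bounded above. Either they tend to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ (Hörmander 1983, Theorem 4.1.9). Convergence almost everywhere to a finite limit therefore implies convergence in $L^1_{\rm loc}$.

Second, the multiplicity of a singular point of a holomorphic Fredholm family is unchanged by invertible holomorphic factors and identity summands (Gohberg and Sigal 1971). It is thus preserved by Schur complements and by exchanging $I-AB$ with $I-BA$.

**Lemma.** *Let $X(z,q)$ be a $2\times2$ matrix, holomorphic for $z$ in a connected open set and jointly $C^1$ for $q\neq0$. Suppose that, locally uniformly in $z$, it has invertible limits as $q\to0^\pm$ and tends to $I$ as $|q|\to\infty$. Suppose also that $\det X(\cdot,q)\not\equiv0$ for each $q$, and let $\Sigma$ be the set of all its roots.*

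*Let $X_\varepsilon(z)$ be holomorphic operator families with $\|X_\varepsilon(z)-\operatorname{diag}X(z,\varepsilon q)\|\to0$ locally uniformly. Then $X_\varepsilon$ has a uniformly bounded inverse on each compact set avoiding $\Sigma$, for small $\varepsilon$. For continuous, compactly supported $\varphi$,*

$$
\varepsilon\sum_{X_\varepsilon(z)\ \mathrm{singular}}\varphi(z)\to\frac\ell{2\pi}\int_{\mathbb R}\ \sum_{\det X(z,q)=0}\varphi(z)\,dq .
$$

*In particular, every point of $\Sigma$ is a limit of singular points of $X_\varepsilon$.*

*Proof.* On compact sets avoiding $\Sigma$, the matrix $X^{-1}$ is bounded uniformly in $q$. A Neumann series gives the first claim.

The set $\Sigma$ has zero area. Indeed, at a root of multiplicity $m$, the implicit function theorem applies to $\partial_z^{m-1}\det X$. Hence $\Sigma$ lies in a countable union of $C^1$ curves.

By a partition of unity, we may work in a small disc. Choose $Q$ so that $\|X-I\|\le1/2$ there whenever $|q|\ge Q$. The block of $X_\varepsilon$ on the modes $|\varepsilon q|>Q$ then has a bounded inverse. Its Schur complement $Y_\varepsilon(z)$ is a holomorphic matrix of size $O(1/\varepsilon)$, within $o(1)$ of $\operatorname{diag}_{|\varepsilon q|\le Q}X(z,\varepsilon q)$.

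The functions $\varepsilon\log|\det Y_\varepsilon|$ are subharmonic and uniformly bounded above. For $z\notin\Sigma$, we have $Y_\varepsilon=(\operatorname{diag}X)(I+o(1))$, and the second factor contributes $o(1)$ to $\varepsilon\log|\det Y_\varepsilon|$. Taking Riemann sums,

$$
\varepsilon\log|\det Y_\varepsilon(z)|\to\frac\ell{2\pi}\int_{-Q}^Q\log|\det X(z,q)|\,dq .
$$

This holds almost everywhere, and hence in $L^1_{\rm loc}$. Applying $(2\pi)^{-1}\Delta_z$ gives convergence of the measures that count zeros. By Hurwitz's theorem, roots persist under small changes of $q$, so the limiting measure has every point of $\Sigma$ in its support. ∎

**Parts (a) and (c) of Result 1.** Apply the lemma to (6) on each component of $\mathcal O\setminus\Sigma_{\rm bulk}$, taking $X$ to be the matrix in (8). The norm convergence is (7). We have $X\to I$ as $q\to0$ and as $|q|\to\infty$. Our kernel assumptions make $k\partial_k\Gamma$ bounded, so $X$ is $C^1$ for $q\ne0$.

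**Part (b).** Work in a disc with closure in $\mathcal O$, and write

$$
Z_\varepsilon:=(\lambda-\mathcal L)(I+\mathbf D\varepsilon^2\mathsf k^2)^{-1}=Z(\lambda,\varepsilon\mathsf k)-S\tilde G(\varepsilon\mathsf k),
$$

where $Z=(\lambda-F)(I+\mathbf Dk^2)^{-1}$ and $\tilde G=G(I+\mathbf Dk^2)^{-1}$. Choose $Q$ so that $\|Z-I\|+\|\tilde G\|\le1/2$ for $k\ge Q$. Let $Y_\varepsilon$ be the Schur complement of $Z_\varepsilon$ on the $O(\varepsilon^{-2})$ Neumann modes with $\varepsilon k_j\le Q$. Let $Y^0_\varepsilon$ be the restriction of $Z(\lambda,\varepsilon\mathsf k)$ to those modes.

The difference $Y_\varepsilon-Y_\varepsilon^0$ is a uniformly bounded operator composed with a restriction of $\gamma\tilde G(\varepsilon\mathsf k)$. Apply (7) to $\tilde G\tilde G^*$, which vanishes at $0$ and $\infty$. It shows that, for each $\eta>0$, only $O(1/\varepsilon)$ singular values of this difference exceed $\eta$.

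Now let $\lambda\notin\Sigma_{\rm bulk}\cup\Sigma_{\rm wall}$. By the lemma, $Z_\varepsilon=(I-S\Gamma)Z$ has a uniformly bounded inverse. The same is true of $Y_\varepsilon$, since $Y_\varepsilon^{-1}$ is a block of $Z_\varepsilon^{-1}$.

The singular values of $(Y_\varepsilon^0)^{-1}Y_\varepsilon$ are therefore bounded above and away from zero, and all but $O(1/\varepsilon)$ of them lie within $O(\eta)$ of $1$. As $\eta$ is arbitrary, its log-determinant has modulus $o(\varepsilon^{-2})$ in real part. Weyl's law for the Neumann Laplacian then gives

$$
\varepsilon^2\log|\det Y_\varepsilon(\lambda)|\to\frac{|\mathcal D|}{2\pi}\int_0^Q\log|\det Z(\lambda,k)|\,k\,dk .
$$

The excluded values of $\lambda$ have zero area, by the implicit function argument above. We conclude as in the lemma.

## Appendix C Roots of the short-wave relation

Put $\delta=(t_1-t_2)/2$, so that $t_1t_2=\tau^2-\delta^2$. We treat $(\tau,\delta)\in(0,\infty)\times\mathbb R$ as free parameters in (11). The function $\mathcal E$ is holomorphic outside $[-1,1]$. It is even, because $h_-(\nu)=-h_+(-\nu)$.

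**Boundary values of $h_+$.** Substituting $x=\cos^b\theta$ gives

$$
h_+(\nu)=\int_0^1\frac{m(x)}{\nu-x}\,dx,\qquad m(x)=\frac{2x^{1/b}}{\pi b\sqrt{1-x^{2/b}}}.
$$

Extended by zero to $x<0$, the density $m$ is locally Hölder continuous on $(-\infty,1)$. By the Plemelj–Privalov theorem (Muskhelishvili 1953), $h_+$ extends continuously to this interval from each side. Its real part there is the principal value integral, and $h_+(0)=-1$.

Near $x=1$, the density is a positive multiple of $(1-x)^{-1/2}$ plus a Hölder function that vanishes at $1$. Hence $|h_+|$ grows like $|\nu-1|^{-1/2}$ as $\nu\to1$ from any direction.

The key property is

$$
\operatorname{Re}h_+(\nu\pm i0)<0\qquad\text{for }0\le\nu<1. \tag{14}
$$

To prove it for $\nu>0$, write $\nu=\cos^b\theta_0$ and $y=\cos\theta_0/\cos\theta$. For $y\ne1$,

$$
\frac{y^b-1}{b}>\log y>\frac{1-y^{-2}}2,
$$

and all three expressions have the same sign. Taking reciprocals, and then substituting $p=\tan\theta$, we find

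$$
\frac\pi2\operatorname{Re}h_+=\mathrm{PV}\!\int_0^{\pi/2}\frac{d\theta}{y^b-1}
<\frac2b\,\mathrm{PV}\!\int_0^{\pi/2}\frac{d\theta}{1-y^{-2}}
=\frac2b\,\mathrm{PV}\!\int_0^\infty\frac{dp}{p^2-\tan^2\theta_0}=0 .
$$

**Roots cannot approach the real axis or infinity.** Let $(\tau,\delta)$ vary in a compact set. By evenness, we need only exclude limit points $\nu\ge0$, approached from either side, and $\nu=\infty$. For $\nu\ge0$, the value of $h_-$ is real and positive. There are four cases.

- For $0\le\nu<1$, solving $\mathcal E=0$ for $h_+$ gives
$$\operatorname{Re}h_+=\frac{\delta^2h_-}{\tau^2+(t_1t_2h_-)^2}\ge0,$$
which contradicts (14).
- As $\nu\to1$, we have $\mathcal E/h_+\to-i\tau+t_1t_2h_-(1)\ne0$.
- For $\nu>1$, we have $\operatorname{Im}\mathcal E=-\tau(h_+-h_-)<0$.
- As $\nu\to\infty$, we have $\mathcal E\to1$.

By the argument principle, the number of roots in the upper half-plane is locally constant in $(\tau,\delta)$. It is therefore the same for all $\tau>0$ and all $\delta$.

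**This number is positive.** When $\delta=0$, we have $\mathcal E=(1-i\tau h_+)(1+i\tau h_-)$. The function $h_+$ is holomorphic at infinity, with $h_+\sim m_0/\nu$ and $m_0=\int_0^1m>0$. For large $\tau$, it therefore takes the value $-i/\tau$ at a point $\nu\sim i\tau m_0$, which lies in the upper half-plane.

**No root is purely imaginary.** For $\nu=iy$ with $y>0$, we have $h_-=-\overline{h_+}$. Thus $h_+h_-$ is real, and

$$
\operatorname{Im}\mathcal E=2\tau\int_0^1\frac{x\,m(x)}{x^2+y^2}\,dx>0 .
$$

This completes Step 3 of Section 5.2.

## Appendix D The disc

For parallel interactions, $\mathcal A$ is skew-adjoint. Then $\operatorname{Re}\langle\mathcal Lw,w\rangle=-\langle\mathbf D\mathsf k^2w,w\rangle<0$ for $w\neq0$, which proves stability.

For $\sigma\ne0$, Step 1 of Section 5.2 still applies, since $\mathcal A$ is compact. After the constant rescaling used in Step 2, we may take $\omega_1=\omega_2=\mathcal M$. We need one eigenvalue of $\mathcal A$ with positive real part.

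Restrict to functions proportional to $e^{im\theta}$, choosing $m$ so that $\mathcal Me_m\neq0$. These excite a single wall mode, so $S$ has rank one on them. Since $\nabla^\perp(x\pm iy)^{|m|}=\mp i\nabla(x\pm iy)^{|m|}$, we have $S=\mp i\,e_me_m^*$.

Let $x_j\to0$ be the eigenvalues of $\mathcal M$, and let $w_j$ be the squared moduli of the components of $e_m$ in its eigenbasis. The calculation leading to (11) shows that $i/\zeta$, for non-real $\zeta$, is an eigenvalue of $\mathcal A$ exactly when

$$
\mathcal E(\zeta)=1-i\tau(h_+-h_-)+t_1t_2h_+h_-=0,\qquad h_\pm=\sum_j\frac{w_j\zeta x_j}{1\mp\zeta x_j}.
$$

Here $\tau=\pm(t_1+t_2)/2\ne0$.

The function $\mathcal E$ is even and meromorphic, with only real poles. Separating the positive and negative $x_j$ writes each $h_\pm$ as a difference of functions with non-negative imaginary part in the upper half-plane. Hence $\mathcal E$ is of bounded type, meaning a ratio of bounded holomorphic functions, in each half-plane.

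Suppose that $\mathcal E$ has no non-real root, and put $\mathcal E^*(\zeta)=\overline{\mathcal E(\bar\zeta)}$. The real zeros and poles cancel in $\mathcal E/\mathcal E^*$, so this ratio is entire and has no zeros.

Krein's theorem states that an entire function of bounded type in both half-planes has exponential type (Levin 1996, Lecture 16). The ratio is therefore the exponential of an affine function. It is even and equals $1$ at the origin, so it is identically $1$. However,

$$
\mathcal E-\mathcal E^*=-4i\tau\|\mathcal Me_m\|^2\zeta^2+O(\zeta^4)\not\equiv0,
$$

a contradiction. So there is a non-real root, and by evenness one with $\operatorname{Re}(i/\zeta)>0$. This proves Result 3.

It remains to check the cut-off rule. Extending $\mathsf kw$ by zero defines a bounded map from mean-zero $L^2$ functions $w$ to elements of $H^{-1}(\mathbb R^2)$ supported in $\overline{\mathcal D}$. When $k^2\hat K\to0$, convolution maps these compactly into $H^1(\mathcal D)$. Thus $\mathcal M$ is compact, and it is self-adjoint because the kernel is real and even.

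Under this extension, $e_m$ becomes a non-zero multiple of the measure $e^{im\theta}ds$ on the wall. Suppose that $\hat K\in L^1(\mathbb R^2)$ and that the disc has radius $R$. Then $\langle\mathcal Me_m,e_m\rangle$ is a non-zero multiple of the $m$th Fourier coefficient of the convolution kernel evaluated at distance $2R|\sin(\theta/2)|$.

For the exponential, Gaussian and direct-sensing tophat kernels, $\hat K=O(k^{-5/2})$, so both decay conditions hold. In each case this function of $\theta$ is non-constant, so some coefficient with $m\ne0$ is non-zero.
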